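\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mk}{\mathbb{M}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dc}{\mathcal{O}}
\newcommand{\rd}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Al}{\mathscr{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Rn}{\mathcal{R}}
\newcommand{\Bn}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\rce}{\mathrm{rce}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\norm}[1]{\Vert{#1}\Vert}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}

\title{Punctured Haag duality for individual states}
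\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruzzi obtained punctured Haag duality in a locally covariant theory from Haag duality and local definiteness of all pure states on all spacetimes. We obtain it for one state at a time. For an additive vacuum net with modular PCT symmetry, Haag duality implies punctured Haag duality for the double cones of Minkowski space and, in the conformal case, for all diamonds of the Einstein universe. Neither local covariance nor local definiteness is assumed. Next, consider an additive locally covariant theory with such a vacuum, the time-slice property, locally quasiequivalent states, and a bound on the response of the vacuum to curvature at small scales. On any 4-dimensional globally hyperbolic spacetime, an irreducible state then satisfies punctured Haag duality if and only if it is Haag dual and locally definite. Without dynamical input this equivalence is false on every spacetime.
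\end{abstract}

\section{Introduction}

The theory of superselection sectors on globally hyperbolic spacetimes was begun in \cite{GLRV}. Its later developments \cite{Rob,Ruz2,BR1,BR2}, which cover compact Cauchy surfaces, rest on a strengthening of Haag duality. A net $\Rn$ of von Neumann algebras indexed by diamonds satisfies \textit{punctured Haag duality at the point $p$} if, for each diamond $\rd$ causally disjoint from $p$, the algebra $\Rn(\rd)$ coincides with
\begin{equation}\label{B}
\Bn(\rd,p)\equiv\bigcap\{\Rn(\dc)' \mid \dc\perp \rd\cup\{p\}\}.
\end{equation}
An operator of $\Bn(\rd,p)$ outside $\Rn(\rd)$ can be pictured as carrying a charge from $\rd$ exactly to $p$.

The general criterion available for this property is due to Ruzzi \cite{Ruz1}. If all pure states in a state space of a locally covariant theory \cite{BFV}, on all spacetimes, are Haag dual and locally definite, then they satisfy punctured Haag duality. His proof applies the hypothesis to the restriction of the given state to the causal complement of $p$, where Haag duality is essentially the desired conclusion. The geometric part of that proof was simplified by \cite{BS}, and the property has been checked in free models \cite{Ruz1,BFM}. We know of no earlier model-independent result that removes the puncture without assuming duality on the punctured spacetime. The present paper gives such results.

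We first show that Haag duality and local definiteness of a single net do not suffice, on any spacetime (Theorem \ref{counter}). In a vacuum the situation is different. If an additive net has positive energy and the modular conjugations of wedges act geometrically, Haag duality alone gives $\Bn(\rd,p)=\Rn(\rd)$ for double cones (Theorem \ref{vac}). For conformal nets this yields punctured Haag duality in full on the Einstein universe (Corollary \ref{conf}). Our main result carries the vacuum theorem to every spacetime. In a locally covariant theory satisfying (L1)--(L5) of Section \ref{LC}, punctured Haag duality is equivalent to Haag duality plus local definiteness \textit{for each irreducible state separately} (Theorem \ref{main} and Corollary \ref{equiv}). Duality is required only of that state and of the Minkowski vacuum. The state space may therefore contain pure states violating Haag duality, such as charged states with statistical dimension greater than one.

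The idea of the proof is as follows. By Haag duality, $T\in\Bn(\rd,p)$ can be localized along any thin tube joining $\rd$ to $p$. Two such tubes can avoid each other, so $T$ still commutes with its PCT image after the reflecting plane has moved past $p$ in a lightlike direction. A positivity argument (Proposition \ref{refl}) then shows that $T$ does not reach $p$ at all. In curved spacetime we flatten the metric near $p$ one scale at a time and pass to the limit.

The first step is modelled on Alexandrov's moving planes and on the classical proof that there are no fields at a point \cite{Wig}. It uses Borchers' theorem \cite{Bor}. For earlier results on shrinking the localization region of an observable, which concern convex regions, see \cite{Kuc}. The second step uses the deformation method of \cite{FNW,FV} and the relative Cauchy evolution of \cite{BFV}.

Our hypotheses are dynamical, and Ruzzi's theorem still applies to theories that lack them. Two questions remain open. We do not know whether the stability condition (L5), which is needed only at points where the metric is not flat, can be dropped. Without local or conformal covariance, we also do not know whether Theorem \ref{vac} extends to diamonds that wrap around $p$.

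\section{Preliminaries on spacetimes and nets}

\textbf{Diamonds} Spacetimes are 4-dimensional, connected, oriented, time-oriented and globally hyperbolic. We write $\J(S)$ for the union of the causal future and past of $S$, and $S\perp V$ if $\overline S\cap\J(\overline V)=\emptyset$. A \textit{ball} in a spacelike Cauchy surface $\C$ is the image $G$ of the open unit ball under a smooth embedding $\R^3\to\C$. Its domain of dependence $\rd$ is the \textit{diamond} with \textit{base} $G$. One has $\J(\overline\rd)=\J(\overline G)$, and $\C\setminus\overline G$ is nonempty and connected. These smooth diamonds have replaced the regular diamonds of \cite{Ruz1} in the later literature \cite{Ruz2,BR1}, and we use them throughout. If $N\subset\M$ is open, connected and causally convex, every relatively compact diamond of $N$ is a diamond of $\M$ with the same base \cite{BR1,BR2}.

\begin{lemma}\label{geo}
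Let $\rd_1,\dots,\rd_n$ be mutually causally disjoint, each a diamond or a point.\\
a) Some spacelike Cauchy surface contains all the points and bases.\\
b) If $n\ge2$, some diamond contains $\overline\rd_1\cup\overline\rd_2$ and is causally disjoint from $\rd_3,\dots,\rd_n$.
\end{lemma}
\begin{proof}
Replace the points by small diamonds whose bases contain them. The closed bases form a compact, spacelike, acausal submanifold with boundary. By \cite[Theorem 1.1]{BS}, and the remark there on the disconnected case, it lies in a spacelike Cauchy surface. The complement of the last $n-2$ closed bases in this surface is connected. Join the first two bases by a thin tube in that complement and enlarge the resulting ball slightly.
\end{proof}

\noindent\textbf{Wedges} Minkowski space is denoted by $\Mk$ and its metric by $\eta$. A \textit{wedge} is a Poincar\'e transform of $\{x^1>|x^0|\}$. The reflection $j_W$ about the edge of a wedge $W$ is, for this standard wedge, the change of sign of $x^0$ and $x^1$.\\[3pt]
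\textbf{Nets} A \textit{net} over $\M$ is an isotonous map $\Rn$ from diamonds to von Neumann algebras on one Hilbert space, such that causally disjoint diamonds have commuting algebras. It is called
\begin{itemize}
\item \textit{irreducible} if only scalars commute with all $\Rn(\dc)$;
\item \textit{Haag dual} if $\Rn(\rd)=\bigcap_{\dc\perp\rd}\Rn(\dc)'$ for every diamond $\rd$;
\item \textit{locally definite at $p$} if $\bigcap_{\dc\ni p}\Rn(\dc)=\mathbb C1$;
\item \textit{additive} if $\Rn(\dc)\subset\bigvee_i\Rn(\dc_i)$ whenever the diamonds $\dc_i$ cover $\J(\overline\dc)\cap\C$ for some spacelike Cauchy surface $\C$.
\end{itemize}
The last property combines the usual additivity with the local time-slice property. When no point is mentioned, local definiteness and punctured Haag duality are meant at all points. We say that an operator is \textit{trivial at $x$} if it commutes with $\Rn(\dc)$ for some diamond $\dc\ni x$.

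\begin{lemma}\label{red}
Let $\Rn$ be additive and Haag dual, and let $\rd$ have base $G\subset\C$.\\
a) $T\in\Rn(\rd)$ if and only if $T$ is trivial at each point of $\C\setminus\overline G$.\\
b) If $p\in\C\setminus\overline G$, then $T\in\Bn(\rd,p)$ if and only if $T$ is trivial at each point of $\C\setminus(\overline G\cup\{p\})$.\\
c) If $p\perp\rd$ and $T\in\Bn(\rd,p)$ is trivial at $p$, then $T\in\Rn(\rd)$.\\
d) If $p\perp\rd$, then $\Bn(\rd,p)\subset\Rn(\dc)$ for each diamond $\dc\supset\overline\rd\cup\{p\}$.
\end{lemma}
\begin{proof}
We have $\dc\perp\rd$ exactly when $\J(\overline\dc)\cap\C$ misses $\overline G$, and likewise for $\rd\cup\{p\}$. So a) and b) follow from additivity and duality. For c), choose $\C$ through $p$ by Lemma \ref{geo}. For d), a diamond causally disjoint from $\dc$ is causally disjoint from $\rd\cup\{p\}$.
\end{proof}

\section{A reflection principle}

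Let $\N$ be a von Neumann algebra with a cyclic and separating vector $\Omega$ and modular objects $\Delta,J$. Let $V(s)=e^{isP}$ satisfy $P\ge0$, $V(s)\Omega=\Omega$, and $V(s)\N V(-s)\subset\N$ for $s\ge0$. Scalar products are linear in the second variable. Borchers' theorem \cite{Bor} states that
\[
\Delta^{it}V(s)\Delta^{-it}=V(e^{-2\pi t}s),\qquad JV(s)J=V(-s).
\]
It follows that, for $s\ge0$ and $\psi$ in the domain of $\Delta^{\pm1/4}$, the vector $V(\pm s)\psi$ is in the same domain and
\begin{equation}\label{quarter}
\Delta^{\pm1/4}V(\pm s)\psi=e^{-sP}\Delta^{\pm1/4}\psi .
\end{equation}
Indeed, $z\mapsto V(\pm e^{-2\pi z}s)\Delta^{iz}\psi$ is bounded and continuous on the strip $0\le\mp\mathrm{Im}\,z\le1/4$, holomorphic inside, and equal to $\Delta^{iz}V(\pm s)\psi$ for real $z$. Evaluate it at $z=\mp i/4$.

\begin{prop}\label{refl}
Let $T=T^*\in\N'$ and $a>0$. If $\langle T\Omega,V(-2r)JT\Omega\rangle$ is real for $0\le r\le a$, then $T$ commutes with the larger algebra $V(-a)\N V(a)$.
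\end{prop}
\begin{proof}
Put $\xi=T\Omega$, $\zeta=\Delta^{-1/4}\xi$ and $f(s)=\langle\xi,V(2s)J\xi\rangle$. For $s\ge0$ the operator $V(-s)TV(s)$ is a selfadjoint element of $\N'$, so $JV(-s)\xi=\Delta^{-1/2}V(-s)\xi$. By (\ref{quarter}),
\[
f(s)=\langle V(-s)\xi,JV(-s)\xi\rangle=\norm{e^{-sP}\zeta}^2=\int_0^\infty e^{-2su}\,d\mu(u)\qquad(s\ge0),
\]
where $\mu$ is the spectral measure of $P$ in the vector $\zeta$.

Since $P\ge0$, the function $f$ is continuous on the closed upper half-plane and holomorphic inside. It is real on $(-a,\infty)$, so by Schwarz reflection it is holomorphic near that interval. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Theorem II.5b]{Wid}. The abscissa of the integral above is therefore at most $-a$. Thus $\zeta$ lies in the domain of $e^{bP}$ for every $b<a$.

Now let $A=A^*\in\N$ and $g(s)=\langle\xi,V(s)A\Omega\rangle$. By (\ref{quarter}),
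\[
g(s)=\langle\zeta,e^{-sP}\Delta^{1/4}A\Omega\rangle\qquad(s\ge0).
\]
By what we have just shown, the right side extends to a holomorphic function $\tilde g$ on $\mathrm{Re}\,s>-a$. The function $g$ is continuous on the closed upper half-plane and holomorphic inside. Boundary uniqueness gives $g=\tilde g$ on the common quadrant, and hence on $(-a,\infty)$. For $s\ge0$ the value $g(s)$ is real, because $T$ commutes with $V(s)AV(-s)$. By analyticity and continuity, $g(-a)$ is real. This means that
\[
\langle\Omega,[T,B]\Omega\rangle=0,\qquad B\in\N_1\equiv V(-a)\N V(a).
\]

The rest is standard (compare \cite{Kuc}). For $A\in\N\subset\N_1$ and $B\in\N_1$,
\[
\langle A\Omega,TB\Omega\rangle=\langle\Omega,TA^*B\Omega\rangle=\langle\Omega,A^*BT\Omega\rangle=\langle A\Omega,BT\Omega\rangle .
\]
So $TB\Omega=BT\Omega$. Then $TBB_1\Omega=BB_1T\Omega=BTB_1\Omega$ for all $B_1\in\N_1$, whence $TB=BT$.
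\end{proof}

\section{Punctured Haag duality}

We begin with a counterexample, then treat vacuum nets, and finally pass to arbitrary spacetimes.

\subsection{A counterexample in the Haag-Kastler framework}

The example uses a field that can be evaluated at points but is observable only modulo constants. It is suggested by the derivatives of the chiral current \cite{GLW}.

\begin{teo}\label{counter}
Every spacetime carries an irreducible, additive, Haag dual and locally definite net such that $\Bn(\rd,p)\ne\Rn(\rd)$ for all $\rd$ and all $p\perp\rd$.
\end{teo}
\begin{proof}
Write $\M=\R\times\Sigma$ with the lines $\R\times\{y\}$ timelike and inextendible. The projection $\pr$ onto $\Sigma$ is a diffeomorphism on each spacelike Cauchy surface. For a diamond $\dc$ with base $G$, put $K_\dc=\pr(\overline\dc)=\pr(\overline G)$. If $\dc_1\perp\dc$, then $K_{\dc_1}$ misses $K_\dc$. Every closed ball missing $K_\dc$ arises in this way.

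Fix a Riemannian metric on $\Sigma$. Choose $\chi_n\in C_c^\infty(\Sigma)$, eventually equal to $1$ on each compact set, with the supports of the $d\chi_n$ mutually disjoint. Choose a continuous weight $w>0$ so small that $\norm{\chi_n}\to0$, where
\[
\norm f^2=\int_\Sigma w\,(|df|^2+|\nabla df|^2).
\]
Let $X$ be the associated real Hilbert space completion of $C^\infty_c(\Sigma)$. By the Poincar\'e inequality, its elements are $H^2_{\rm loc}$ functions modulo constants. An element $u\in X^*$ is determined by the $H^{-2}_{\rm loc}$ distribution it defines. If this has compact support, then $u(1)=\lim u(\chi_n)=0$. Conversely, every compactly supported $H^{-2}$ distribution with $u(1)=0$ belongs to $X^*$. In particular $\delta_y-\delta_{y'}\in X^*$.

Regard $X\oplus X^*$ as the complexification of $X$, with symplectic form $u'(f)-u(f')$. Define the closed real subspaces
\[
L(\dc)=\{(f,u)\mid f\text{ is constant off }K_\dc,\ \ \mathrm{supp}\,u\subset K_\dc\},
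\]
and let $\Rn(\dc)$ be generated by their Weyl operators in Fock space. By Araki's theorem \cite{Ara}, this passage from subspaces to algebras is injective, preserves intersections and closed spans, and turns symplectic complements into commutants. So we may argue with subspaces. Locality is clear.

If $(f,u)$ is symplectically orthogonal to $L(\dc)$, then $u$ vanishes and $f$ is constant on the interior of $K_\dc$. Irreducibility follows at once. Haag duality follows because $\Sigma\setminus K_\rd$ is connected. For additivity, the open sets $\pr(\dc_i)$ cover the connected set $K_\dc$. If $(f,u)$ is orthogonal to all $L(\dc_i)$, then near $K_\dc$ the distribution $u$ vanishes and $f$ is constant. Hence $(f,u)$ is orthogonal to $L(\dc)$.

Suppose $(f,u)\in L(\dc)$ for all $\dc\ni p$. Then $f$ is constant and $u$ is supported at $y=\pr(p)$. In three dimensions, an $H^{-2}$ distribution supported at $y$ is a multiple of $\delta_y$, and $u(1)=0$ forces $u=0$. This is local definiteness.

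Finally let $p\perp\rd$, $y=\pr(p)$ and $y'\in K_\rd$. The vector $(0,\delta_y-\delta_{y'})$ is not in $L(\rd)$. It is orthogonal to $L(\dc)$ whenever $\dc\perp\rd\cup\{p\}$, because $K_\dc$ then misses both $y$ and $y'$.
\end{proof}

\subsection{Punctured Haag duality in the vacuum}

\begin{df}
A \textit{vacuum chart} for a net $\Rn$ over $\M$ is an open causally convex set $N\subset\M$, conformally identified with $\Mk$, together with a unit vector $\Omega$ and a continuous unitary representation $U$ of the translations, such that:
\begin{itemize}
\item[(V1)] $U$ fixes $\Omega$, its spectrum lies in the closed forward cone, and $U(x)\Rn(\dc)U(x)^*=\Rn(\dc+x)$ for all double cones $\dc$;
\item[(V2)] for each wedge $W$, the vector $\Omega$ is cyclic and separating for the algebra $\Rn(W)$ generated by the double cones with closure in $W$, and the modular conjugation satisfies $J_W\Rn(\dc)J_W=\Rn(j_W\dc)$ for all double cones $\dc$.
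\end{itemize}
If $N=\M=\Mk$, with the identity as identification, we call $\Rn$ a \textit{vacuum net}.
\end{df}

Condition (V2) is modular PCT symmetry. It holds for nets generated by Wightman fields \cite{BW}, under modular covariance \cite{GL}, and for conformal nets \cite{BGL}.

\begin{teo}\label{vac}
Let $\Rn$ be additive and Haag dual, and let $N$ be a vacuum chart. Suppose that $p\in N$ and that the diamond $\rd$ lies in a double cone of $N$ causally disjoint from $p$. Then $\Bn(\rd,p)=\Rn(\rd)$.
\end{teo}
\begin{proof}
By Lemma \ref{red}.c it suffices to show that each selfadjoint $T\in\Bn(\rd,p)$ is trivial at $p$. Enlarging $\rd$ enlarges $\Bn(\rd,p)$, so we may assume that $\rd$ is a double cone. A wedge separates $\rd$ from $p$. Hence there are inertial coordinates with $p=0$, and $a>0$, such that
\begin{equation}\label{sep}
\overline\rd\subset\{x^+<-4a,\ x^-<-4a\},\qquad x^\pm\equiv x^1\pm x^0 .
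\end{equation}
Let $W=\{x^\pm>0\}$, $e=(1,1,0,0)$ and $V(s)=U(se)$. The setting of Section 3 holds for $\N=\Rn(W)$, and $T\in\N'$.

\textit{Step 1: $T$ commutes with its reflections.} Fix $r\in[0,a]$ and $y=(0,0,y^2,y^3)\ne0$. Put
\[
\sigma(x)=j_Wx-2re+y,\qquad \Theta=U(y)V(-2r)J_W .
\]
Then $\Theta\Rn(\dc)\Theta^{-1}=\Rn(\sigma\dc)$ for double cones $\dc$. The point $\sigma p$ has $x^+=-4r$ and $x^-=0$, while $\sigma\overline\rd\subset\{x^+>0,\ x^->4a\}$. Two points are spacelike separated if their differences in $x^+$ and $x^-$ have the same strict sign. Also $\sigma p$ is spacelike to $p$, because $y\ne0$. Hence $\rd$, $p$, $\sigma\rd$ and $\sigma p$ are mutually causally disjoint.

By Lemma \ref{geo}.b, applied in $\Mk$, there is a diamond $\dc\supset\overline\rd\cup\{p\}$ with $\sigma\dc\perp\rd\cup\{p\}$. Cover its closed base by double cones $\dc_i$ so small that $\sigma\dc_i\perp\rd\cup\{p\}$. Lemma \ref{red}.d and additivity give $T\in\bigvee_i\Rn(\dc_i)$. Therefore $\Theta T\Theta^{-1}\in\bigvee_i\Rn(\sigma\dc_i)$, and this algebra commutes with $T$. It follows that $\langle T\Omega,U(y)V(-2r)J_WT\Omega\rangle$ is real. Letting $y\to0$ gives the hypothesis of Proposition \ref{refl}. Thus $T$ commutes with $\Rn(W-ae)$.

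\textit{Step 2: $T$ is trivial at $p$.} For $0<\eps\le a$, the wedge $W-ae$ meets the hyperplane $x^0=-\eps$ in the half-space $x^1>-\eps$. So $T$ is trivial at every point of this half-space. Condition (\ref{sep}) survives small spatial rotations of the coordinates. Hence the same holds for a half-space $\vec n\cdot\vec x>-\eps$ with a unit vector $\vec n\ne(1,0,0)$. These two half-spaces cover the ball $|\vec x|\le\eps$.

For small $\eps$, the points of the hyperplane with $\eps<|\vec x|\le2\eps$ are causally disjoint from $\rd\cup\{p\}$, so $T$ is trivial there as well. By additivity, $T$ commutes with the algebra of the double cone based on $\{x^0=-\eps,\ |\vec x|<2\eps\}$. This double cone contains $p$.
\end{proof}

\begin{cor}\label{conf}
Let $\Rn$ be an additive, Haag dual net over the Einstein universe $\R\times S^3$ whose double cone algebras form a conformal theory in the sense of \cite{BGL}. Then $\Rn$ satisfies punctured Haag duality. In particular, its restriction to Minkowski space is Haag dual.
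\end{cor}
\begin{proof}
The causal complement of any point is a vacuum chart \cite{BGL}. Let $\rd\perp p$ and let $\C$ be the time slice through $p$. Choose a round ball $B\subset\C$ about $p$ whose closure misses $\J(\overline\rd)$, and a point $q\in B\setminus\{p\}$. In the causal complement of $q$, the diamond based on $\C\setminus\overline B$ is a double cone. It contains $\rd$ and is causally disjoint from $p$, so Theorem \ref{vac} applies.
\end{proof}

The analogous statement in two dimensions is false \cite{BSM}. There the transverse displacement $y$ of Step 1 is not available.

\subsection{Punctured Haag duality in a locally covariant theory}\label{LC}

Let $\Al$ be a causal locally covariant quantum field theory \cite{BFV}. It is a functor assigning a unital $\mathrm C^*$-algebra $\Al(\M)$ to each spacetime. To each isometric embedding $\psi$ that preserves both orientations and has causally convex image, it assigns an injective morphism $\alpha_\psi$. We write $\A(\dc)\subset\Al(\M)$ for the algebra of a causally convex region. Let $\St$ be a state space: the sets $\St(\M)$ are nonempty, and are stable under convex combinations, the operations $\omega\mapsto\omega(A^*\cdot A)/\omega(A^*A)$, and pull-backs. A state $\omega$ with GNS representation $\pi_\omega$ defines the net $\Rn_\omega(\dc)=\pi_\omega(\A(\dc))''$, and we attribute the properties of this net to $\omega$. We assume:
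\begin{itemize}
\item[(L1)] $\alpha_\psi$ is surjective if the image of $\psi$ contains a Cauchy surface.
\item[(L2)] The GNS representations of any two states of $\St(\M)$ are quasiequivalent on $\A(\dc)$, for $\dc$ relatively compact.
\item[(L3)] The nets $\Rn_\omega$ are additive.
\item[(L4)] $\St(\Mk)$ contains a pure state $\omega_0$ whose net is a Haag dual vacuum net, with $\Omega$ the GNS vector.
\end{itemize}

Call a metric on $\R\times\R^3$ \textit{standard} if it has the form $-dt^2+h_t$ and equals $\eta$ off a compact set. It defines a spacetime $\Mk_g$ whose time slices are Cauchy surfaces. If two standard metrics $g,g'$ agree in a slab about $t=s$, then (L1) gives an isomorphism $\tau^s_{g',g}:\Al(\Mk_g)\to\Al(\Mk_{g'})$. We write $\tau^\pm$ when the slab lies in the far future or past. The \textit{relative Cauchy evolution} is the automorphism $\rce_g=\tau^+_{\eta,g}\tau^-_{g,\eta}$ of $\Al(\Mk)$. With $Q_\la=\{|t|<\la,\ |x|<\la\}$, our last hypothesis reads:
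\begin{itemize}
\item[(L5)] Let $g^\la$, $0<\la\le1$, be standard metrics that equal $\eta$ off $Q_\la$ and satisfy $|\partial^\alpha(g^\la-\eta)|\le C_\alpha\la^{2-|\alpha|}$ for all multi-indices $\alpha$. Then $\norm{\omega_0\circ\rce_{g^\la}-\omega_0}=O(\la^\kappa)$ for some $\kappa>0$.
\end{itemize}
In words, a small ripple of bounded curvature hardly disturbs the vacuum. This is a quantitative equivalence principle, in the spirit of the local stability of \cite{HNS}.

The following proposition collects what we need from spacetime deformations. Here $B=B(x,r)$ denotes a Euclidean ball in $\R^3$. We let $\F(B)$ be the vacuum algebra of the double cone based on $\{0\}\times B$, and $\F_{\rm loc}=\bigcup_B\F(B)$.

\begin{prop}\label{def}
Assume {\rm(L1)--(L4)}. Let $\omega\in\St(\M)$ and $\rd\perp p$, and fix $x_0\in\R^3$ with $|x_0|=4$. Suppose that {\rm(L5)} holds or that $\M$ is flat near $p$. Then there exist
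\begin{itemize}
\item an embedding $\phi$ of $\R^3$ into a spacelike Cauchy surface, with $\phi(0)=p$ and $\phi(B(x_0,1))$ the base of $\rd$,
\item numbers $c\ge1$ and $\la_k=\la_1(50c)^{1-k}$, $k\ge1$, with $0<10c\la_1<1$,
\item isotonous families of von Neumann algebras $\F_k(B)\subset\F_{\rm loc}$, $k\ge0$, and automorphisms $\beta_k$ of $\F_{\rm loc}$, $k\ge1$,
\end{itemize}
with the following properties.\\[2pt]
a) $\F_k(B)$ and $\F_k(B')$ commute if $\overline B\cap\overline{B'}=\emptyset$. If the $B_i$ cover $\overline B$, then $\F_k(B)\subset\bigvee_i\F_k(B_i)$.\\[2pt]
b) There is an isomorphism $\iota$ which, for every $B\subset B(0,8)$, maps the algebra in $\Rn_\omega$ of the diamond based on $\phi(B)$ onto $\F_0(B)$.\\[2pt]
c) $\beta_k^{-1}\F_k(B(x,r))\subset\F_{k-1}(B(x,r+\la_k/8))$. If $B\subset B(0,\la_k/4)$, then $\beta_k^{-1}\F_k(B)=\F_{k-1}(B)$.\\[2pt]
d) For $k\ge1$, $\F(B(x,r))\subset\F_k(B(x,r+4c\la_k))$, and the same holds with $\F$ and $\F_k$ interchanged. If $\mathrm{dist}(B,0)>5c\la_k$, then $\F_k(B)=\F(B)$.\\[2pt]
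e) For $k\ge2$, $\beta_k=\mathrm{Ad}\,S_k$ with unitaries $S_k\in\F(B(0,5c\la_{k-1}))$ satisfying $\sum_k\norm{S_k^*\Omega-\Omega}<\infty$. If $\M$ is flat near $p$, then $S_k=1$.
\end{prop}
\begin{proof}
See Appendix \ref{App}.
\end{proof}

\begin{teo}\label{main}
Assume {\rm(L1)--(L4)}. Let $\M$ be any spacetime and let $\omega\in\St(\M)$ be Haag dual. Then $\omega$ satisfies punctured Haag duality at $p\in\M$ in each of the following cases:\\
i) $\M$ is flat near $p$;\\
ii) {\rm(L5)} holds and $\omega$ is locally definite at $p$.
\end{teo}
\begin{proof}
Let $\rd\perp p$ and $T\in\Bn(\rd,p)$, and apply Proposition \ref{def}. We must show that $T$ is trivial at $p$. By Lemma \ref{red}.d, $T$ belongs to the algebra of the diamond based on $\phi(B(0,6))$. So we can define
\[
T_0=\iota(T)\in\F_0(B(0,6)),\qquad T_k=\beta_k(T_{k-1}).
\]

\textit{Step 1: localization of $T_k$.} Let $r_k=1+\sum_{j=1}^k\la_j/8<2$ and $K_k=\{0\}\cup\overline{B(x_0,r_k)}$. We claim that $T_k$ commutes with $\F_k(B)$ whenever $\overline B$ misses $K_k$. By a), it suffices to find one such ball about each point $x\notin K_k$.

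For $k=0$, use b) if $|x|<8$ and locality otherwise. Let $k\ge1$ and take $r$ small. By c), $\beta_k^{-1}\F_k(B(x,r))$ is contained in $\F_{k-1}(B(x,r))$ if $|x|<\la_k/4$, and in $\F_{k-1}(B(x,r+\la_k/8))$ otherwise. In both cases the closure of the last ball misses $K_{k-1}$. The claim follows by induction.

\textit{Step 2: the limit.} Put $Z_k=S_2^*\cdots S_k^*$, so that $T_k=Z_k^*T_1Z_k$. Let $A$ be localized in a double cone of $\Mk$ causally disjoint from the origin. For large $k$ it commutes with $S_k$, and so
\[
\norm{(Z_k-Z_{k-1})A\Omega}\le\norm A\,\norm{S_k^*\Omega-\Omega}.
\]
The vectors $A\Omega$ form a total set by (V2). By e), $Z_k$ converges strongly to an isometry $Z\in\F(B(0,1))$. Hence $T_k$ converges weakly to $T_\infty=Z^*T_1Z$.

If $\overline B$ misses $\{0\}\cup\overline{B(x_0,2)}$, then Step 1 and d) show that $T_k$ commutes with $\F(B)$ for large $k$. So does $T_\infty$. Lemma \ref{red}.b and Theorem \ref{vac}, applied to the vacuum net, now give
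\begin{equation}\label{Tinf}
T_\infty\in\F(B(x_0,2)).
\end{equation}

\textit{Step 3: $Z$ is unitary.} In case i), $Z=1$. In case ii), fix $k\ge2$ and let $Y=Z_k^*Z$. This is the strong limit of $S_{k+1}^*\cdots S_n^*$ as $n\to\infty$. By e) and d),
\[
Y\in\F(B(0,5c\la_k))\subset\F_k(B(0,9c\la_k)).
\]
By c), $\beta_k^{-1}(YY^*)\in\F_{k-1}(B(0,10c\la_k))$. Since $10c\la_k<\la_{k-1}/4$, the maps $\beta_{k-1}^{-1},\dots,\beta_1^{-1}$ do not enlarge this ball. Therefore
\[
\beta_1^{-1}(ZZ^*)=\beta_1^{-1}\beta_2^{-1}\cdots\beta_k^{-1}(YY^*)\in\F_0(B(0,10c\la_k)).
\]
This holds for every $k\ge2$. By b) and local definiteness at $p$, the nonzero projection $ZZ^*$ is a scalar. Hence $ZZ^*=1$.

\textit{Step 4: conclusion.} By (\ref{Tinf}), $T_\infty$ commutes with $\F(B(0,1))$, which contains $Z$. Thus $T_1=ZT_\infty Z^*=T_\infty$. By c) and d),
\[
\beta_1\F_0(B(0,\la_1/4))=\F_1(B(0,\la_1/4))\subset\F(B(0,1)).
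\]
So $T_0$ commutes with $\F_0(B(0,\la_1/4))$, and $T$ is trivial at $p$. Lemma \ref{red}.c gives $T\in\Rn_\omega(\rd)$.
\end{proof}

\begin{cor}\label{equiv}
Assume {\rm(L1)--(L5)}. On any spacetime, an irreducible state of $\St(\M)$ satisfies punctured Haag duality if and only if it is Haag dual and locally definite.
\end{cor}
\begin{proof}
Sufficiency is Theorem \ref{main}. Necessity is due to Ruzzi \cite{Ruz1}, and in our setting it runs as follows. Given $\rd$, choose $p\perp\rd$. Then $\bigcap_{\dc\perp\rd}\Rn_\omega(\dc)'\subset\Bn(\rd,p)=\Rn_\omega(\rd)$, which is Haag duality. Next let $T\in\bigcap_{\dc\ni p}\Rn_\omega(\dc)$. It commutes with the algebras of all diamonds causally disjoint from $p$. So it lies in $\Bn(\rd,p)=\Rn_\omega(\rd)$ for any $\rd\perp p$. Thus $T$ is trivial at every point of a spacelike Cauchy surface through $p$. By additivity and irreducibility it is a scalar.
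\end{proof}

\subsection{The hypotheses for the Klein-Gordon field}

For the free Klein-Gordon field of mass $m$, with the locally Hadamard states, (L1) and (L3) follow from the Cauchy problem. Conditions (L2) and (L4), and local definiteness, are known from \cite{Ve1,Ve2,BW}.

For (L5) we give only a sketch. No result above depends on it, and punctured Haag duality for this model is already in \cite{Ruz1}. After rescaling by $\la$, the mass is $\la m$ and the field equation is perturbed by an operator $Q$ whose coefficients are supported in $Q_1$ and are $O(\la^2)$ in $C^\infty$. The pair creation amplitude $b(k,k')$ is the Fourier transform of $Q-QE^{\rm ret}Q$ at two positive-energy momenta, where $E^{\rm ret}$ is the perturbed retarded propagator. Energy estimates bound it by $\la^2$ times a fixed polynomial. It also decays rapidly, as in \cite{Wal,Dim}, and the estimates giving this decay are uniform over bounded sets of perturbations. The geometric mean of the two bounds makes the Hilbert-Schmidt norm of $b$ of order $\la$, which corresponds to $\kappa=1$.

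\appendix
\numberwithin{equation}{section}
\section{Proof of Proposition \ref{def}}\label{App}

We assume (L1)--(L4) and begin with two lemmas.

\begin{lemma}\label{germ}
a) Let $\psi:\M_1\to\M$ be an embedding as in Section \ref{LC}, and let $\dc\subset\M_1$ be relatively compact and causally convex. For $\omega_1\in\St(\M_1)$ and $\omega\in\St(\M)$, the map $\alpha_\psi$ extends to an isomorphism from $\pi_{\omega_1}(\A(\dc))''$ onto $\pi_\omega(\A(\psi\dc))''$.\\
b) Let $G\subset\C$ and $G'\subset\C'$ be bases of diamonds $\rd,\rd'$ in two spacetimes. Let an isometry, defined near $\overline G$ and preserving both orientations, map $\C$ into $\C'$ and $G$ onto $G'$. It induces an isomorphism $\A(\rd)\to\A(\rd')$, which we call the \emph{germ isomorphism}. Germ isomorphisms are compatible with composition and with passing to smaller balls, and they extend to the von Neumann algebras.
\end{lemma}
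\begin{proof}
a) The representation $\pi_\omega\circ\alpha_\psi$ is spanned by the cyclic subrepresentations generated by the vectors $\pi_\omega(A)\Omega_\omega$. These are GNS representations of states in $\St(\M_1)$. Apply (L2).

b) Let $N$ be the domain of dependence of $G$ inside a thin Gaussian collar $(-\eps,\eps)\times G$. It is causally convex in both spacetimes and contains a Cauchy surface of $\rd$ and of $\rd'$. By (L1), $\A(\rd)\cong\Al(N)\cong\A(\rd')$, and the compatibilities follow from functoriality. The set $N$ is relatively compact in the analogous set built from a slightly larger ball and collar, so a) applies.
\end{proof}

For a standard metric $g$, let $\A_g(B)$ be the algebra of the diamond of $\Mk_g$ based on $\{0\}\times B$.

\begin{lemma}\label{spread}
Let $g,g'$ be standard metrics whose spatial parts are at least $c^{-2}$ times the Euclidean metric. Suppose that they agree in a slab about $t=s\ne0$, and put $\tau=\tau^s_{g',g}$, $B=B(x,r)$ and $B^*=B(x,r+2c|s|)$.\\
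a) $\tau\A_g(B)\subset\A_{g'}(B^*)$, and this map extends normally to the von Neumann algebras.\\
b) If $g=g'$ on $[-2|s|,2|s|]\times B^*$, then $\tau$ restricts to the germ isomorphism $\A_g(B)\to\A_{g'}(B)$.
\end{lemma}
\begin{proof}
Causal curves have coordinate speed at most $c$. For either metric, the diamond $\dc$ based on $\{s\}\times B(x,r+c|s|)$ therefore contains the diamond based on $\{0\}\times B$ and lies in the one based on $\{0\}\times B^*$. By construction, $\tau$ acts on $\A(\dc)$ as the germ isomorphism. This proves a).

For b), let $N=\dc\cap\{|t|<2|s|\}$. Vertical lines are timelike, so $N$ lies in the cylinder over $B(x,r+c|s|)$ and is determined by the metric there. It is thus the same causally convex spacetime for $g$ and $g'$. By (L1), $\Al(N)$ is generated by the part of $N$ in the common slab. Hence $\tau$ intertwines the two embeddings of $\Al(N)$. Since $N$ contains a neighbourhood of $\{0\}\times B$, assertion b) follows.
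\end{proof}

\begin{proof}[Proof of Proposition \ref{def}]
\textit{The metrics.} Take normal coordinates at $p$ and a small closed ball about $p$ in their time-zero hyperplane. By Lemma \ref{geo}, this ball and the base of $\rd$ lie in a spacelike Cauchy surface $\C$. Any two orientation-preserving embeddings of a pair of disjoint closed balls in $\C$ differ by a diffeomorphism of $\C$ \cite[Chapter 8]{Hir}. So there is an embedding $\phi:\R^3\to\C$ that agrees near $0$ with the normal coordinates and maps $B(x_0,1)$ onto the base of $\rd$.

In the Gaussian coordinates $z=(t,x)$ built on $\phi$, the metric has the form $-dt^2+h_t$. It equals $\eta+O(|z|^2)$ at the origin, because the second fundamental form of $\C$ vanishes at $p$. Cutting off its difference from $\eta$, we obtain a standard metric $g_0$ that agrees with the metric of $\M$ near $\{0\}\times\overline{B(0,9)}$. Choose $c\ge1$ so that the spatial part of $g_0$ is at least $c^{-2}$ times the Euclidean metric. All metrics below are pointwise convex combinations of $g_0$ and $\eta$, so they obey the same bound.

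Fix smooth functions $\chi$ and $\vartheta$ with values in $[0,1]$. The function $\chi$ is supported in $Q_1$ and equals $1$ on $Q_{1/2}$. The function $\vartheta$ vanishes on $(-\infty,1/3]$ and equals $1$ on $[2/3,\infty)$. For $k\ge1$, with $\la_1$ to be chosen small, put $\eps_k=\la_k/(16c)$ and
\[
g_k=\eta+\chi(\cdot/\la_k)(g_0-\eta),\qquad
\hat g_k=(1-\vartheta(t/\eps_k))\,g_{k-1}+\vartheta(t/\eps_k)\,g_k .
\]
The three metrics $g_{k-1}$, $\hat g_k$, $g_k$ agree on $Q_{\la_k/2}$.

\textit{The algebras.} Identify each $\Al(\Mk_g)$ with $\Al(\Mk)$ by $\tau^-_{\eta,g}$, and represent it in the vacuum. Let $\F_k(B)$ be the weak closure of $\A_{g_k}(B)$. By Lemma \ref{spread}.a these algebras lie in $\F_{\rm loc}$, and they are locally isomorphic to the nets given by $\St(\Mk_{g_k})$. Thus a) follows from causality and (L3), and b) from Lemma \ref{germ}.b. Property d) is Lemma \ref{spread} for the pair $g_k,\eta$ with $s=-2\la_k$.

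\textit{The automorphisms.} Define
\[
\beta_k=\tau^{\eps_k}_{g_k,\hat g_k}\,\tau^0_{\hat g_k,g_{k-1}} .
\]
This map and its inverse are normal on local algebras, so $\beta_k$ extends to an automorphism of $\F_{\rm loc}$. The right factor maps $\A_{g_{k-1}}(B)$ onto $\A_{\hat g_k}(B)$ by the germ isomorphism. Lemma \ref{spread}, with $s=\eps_k$ and $2c\eps_k=\la_k/8$, then gives c).

Now let $k\ge2$ and $\mathrm{dist}(B,0)>5c\la_{k-1}$. By Lemma \ref{spread}.b, both factors of $\beta_k$ and both identifications with $\Al(\Mk)$ act on the algebra of $B$ as germ isomorphisms of the identity map. Hence
\begin{equation}\label{fix}
\beta_k\text{ fixes }\F(B)\text{ pointwise if }\mathrm{dist}(B,0)>5c\la_{k-1}.
\end{equation}

\textit{The unitaries.} If $\M$ is flat near $p$ and $\la_1$ is small, then $g_k=\eta$ for $k\ge1$, and we take $S_k=1$. Otherwise assume (L5). The metric $\hat g_k$ equals $g_{k-1}$ in the past and $g_k$ in the future. Under our identifications this gives
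\[
\beta_k=\rce_{g_k}^{-1}\circ\rce_{\hat g_k}.
\]
Since $g_0-\eta=O(|z|^2)$ and the ratio $\la_k/\la_{k-1}$ is fixed, $g_k$ and $\hat g_k$ belong for $k\ge2$ to two families as in (L5), at $\la=\la_k$ and $\la=\la_{k-1}$ respectively. These families do not depend on $\la_1$. Therefore
\[
\norm{\omega_0\circ\beta_k-\omega_0}\le C\la_{k-1}^\kappa\qquad(k\ge2),
\]
with $C$ independent of $k$ and $\la_1$. Choose $\la_1$ so small that $C\la_1^\kappa<2$.

Pure states at distance less than $2$ have equivalent GNS representations. Hence $\beta_k=\mathrm{Ad}\,S_k$ for a unitary $S_k$, first on $\Al(\Mk)$ and then, by normality, on $\F_{\rm loc}$. Fix the phase so that $\langle\Omega,S_k\Omega\rangle\ge0$. Then
\[
\norm{S_k^*\Omega-\Omega}^2\le2\bigl(1-\langle\Omega,S_k\Omega\rangle^2\bigr)=\tfrac12\norm{\omega_0\circ\beta_k-\omega_0}^2 ,
\]
so the series in e) converges. Finally, (\ref{fix}) and Lemma \ref{red}.a give $S_k\in\F(B(0,5c\la_{k-1}))$.
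\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ara} H. Araki, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, J. Math. Phys. 4 (1963) 1343.
\bibitem{BS} A. N. Bernal, M. S\'anchez, Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions, Lett. Math. Phys. 77 (2006) 183.
\bibitem{BW} J. Bisognano, E. Wichmann, On the duality condition for a Hermitian scalar field, J. Math. Phys. 16 (1975) 985; On the duality condition for quantum fields, ibid. 17 (1976) 303.
\bibitem{Bor} H.-J. Borchers, The CPT-theorem in two-dimensional theories of local observables, Commun. Math. Phys. 143 (1992) 315.
\bibitem{BFM} R. Brunetti, L. Franceschini, V. Moretti, Topological features of massive bosons on two dimensional Einstein space-time, arXiv:0812.0533.
\bibitem{BFV} R. Brunetti, K. Fredenhagen, R. Verch, The generally covariant locality principle, Commun. Math. Phys. 237 (2003) 31.
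\bibitem{BGL} R. Brunetti, D. Guido, R. Longo, Modular structure and duality in conformal quantum field theory, Commun. Math. Phys. 156 (1993) 201.
\bibitem{BR1} R. Brunetti, G. Ruzzi, Superselection sectors and general covariance. I, Commun. Math. Phys. 270 (2007) 69.
\bibitem{BR2} R. Brunetti, G. Ruzzi, Quantum charges and spacetime topology: the emergence of new superselection sectors, Commun. Math. Phys. 287 (2009) 523.
\bibitem{BSM} D. Buchholz, H. Schulz-Mirbach, Haag duality in conformal quantum field theory, Rev. Math. Phys. 2 (1990) 105.
\bibitem{Dim} J. Dimock, Scalar quantum field in an external gravitational field, J. Math. Phys. 20 (1979) 2549.
\bibitem{FV} C. J. Fewster, R. Verch, Algebraic quantum field theory in curved spacetimes, arXiv:1504.00586.
\bibitem{FNW} S. A. Fulling, F. J. Narcowich, R. M. Wald, Singularity structure of the two-point function in quantum field theory in curved spacetime, II, Ann. Phys. 136 (1981) 243.
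\bibitem{GL} D. Guido, R. Longo, An algebraic spin and statistics theorem, Commun. Math. Phys. 172 (1995) 517.
\bibitem{GLRV} D. Guido, R. Longo, J. E. Roberts, R. Verch, Charged sectors, spin and statistics in quantum field theory on curved spacetimes, Rev. Math. Phys. 13 (2001) 125.
\bibitem{GLW} D. Guido, R. Longo, H.-W. Wiesbrock, Extensions of conformal nets and superselection structures, Commun. Math. Phys. 192 (1998) 217.
\bibitem{HNS} R. Haag, H. Narnhofer, U. Stein, On quantum field theory in gravitational background, Commun. Math. Phys. 94 (1984) 219.
\bibitem{Hir} M. W. Hirsch, \textit{Differential Topology}, Springer, 1976.
\bibitem{Kuc} B. Kuckert, Localization regions of local observables, arXiv:math-ph/0002040.
\bibitem{Rob} J. E. Roberts, More lectures on algebraic quantum field theory, in Lecture Notes in Math. 1831, Springer, 2004.
\bibitem{Ruz1} G. Ruzzi, Punctured Haag duality in locally covariant quantum field theories, Commun. Math. Phys. 256 (2005) 621; arXiv:math-ph/0402027.
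\bibitem{Ruz2} G. Ruzzi, Homotopy of posets, net-cohomology and superselection sectors in globally hyperbolic spacetimes, Rev. Math. Phys. 17 (2005) 1021.
\bibitem{Ve1} R. Verch, Local definiteness, primarity and quasiequivalence of quasifree Hadamard quantum states in curved spacetime, Commun. Math. Phys. 160 (1994) 507.
\bibitem{Ve2} R. Verch, Continuity of symplectically adjoint maps and the algebraic structure of Hadamard vacuum representations for quantum fields on curved spacetime, Rev. Math. Phys. 9 (1997) 635.
\bibitem{Wal} R. M. Wald, Existence of the S-matrix in quantum field theory in curved space-time, Ann. Phys. 118 (1979) 490.
\bibitem{Wid} D. V. Widder, \textit{The Laplace Transform}, Princeton University Press, 1941.
\bibitem{Wig} A. S. Wightman, La th\'eorie quantique locale et la th\'eorie quantique des champs, Ann. Inst. H. Poincar\'e A 1 (1964) 403.
\end{thebibliography}

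\end{document}
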